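\documentclass[10pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}
\newcommand{\spn}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Quasisymmetric functions of graph-associahedra distinguish leafy trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
The quasisymmetric function $F_\Gamma$ of a graph-associahedron enumerates the ordered colorings of the graph $\Gamma$. Gruji\'c asked whether it distinguishes trees, in analogy with Stanley's question on the chromatic symmetric function. We prove that $F_\Gamma$ determines, among all graphs, every tree in which each internal vertex is adjacent to at least six leaves. The tree formed by the internal vertices is arbitrary. For the chromatic symmetric function, distinguishing this class of trees is equivalent to Stanley's conjecture in full. Gruji\'c's question for arbitrary trees remains open.
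\end{abstract}

\section{Introduction}

Let $\Gamma$ be a simple graph on the vertex set $V$. A coloring $\lambda:V\rightarrow\mathbb{N}$ is {\it ordered} if every path between two distinct vertices of the same color passes through a vertex of a larger color. Such colorings are also known as vertex rankings. Their enumerator
\[F_\Gamma=\sum_{\lambda\ \mathrm{ordered}}\ \prod_{v\in V}x_{\lambda(v)}\]
is a quasisymmetric function. Billera, Jia and Reiner \cite{BJR} attached to each generalized permutohedron the enumerator of positive lattice points in its open maximal normal cones. For a graphic zonotope this is Stanley's chromatic symmetric function $X_\Gamma$ \cite{S1}. Gruji\'c \cite{G} showed that for a graph-associahedron it is $F_\Gamma$.

Stanley's conjecture says that non-isomorphic trees have different functions $X_\Gamma$. It is known for special classes, such as spiders \cite{MMW} and caterpillars \cite{LS}, and for rooted variants of the invariant \cite{LW}. Quasisymmetric analogues for rooted and oriented trees are studied in \cite{HT}, \cite{ADM}. Gruji\'c posed the same question for $F_\Gamma$ in \cite[Section 8]{G}, and we know of no published progress on it.

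Call a tree with at least three vertices {\it leafy} if each of its internal vertices is adjacent to at least six leaves. Our main result is the following.

\begin{theorem}\label{main}
If $T$ is a leafy tree and $\Gamma$ is a simple graph with $F_\Gamma=F_T$, then $\Gamma$ is isomorphic to $T$.
\end{theorem}

The internal vertices of a leafy tree may form any tree, and the numbers of leaves at different vertices are unrelated. Write $H^{(k)}$ for the result of attaching $k$ new leaves to every vertex of a tree $H$.

\begin{corollary}\label{complete}
For each $k\geq6$ the function $H\mapsto F_{H^{(k)}}$ is a complete isomorphism invariant of trees.
\end{corollary}

Attaching leaves in this way does not help with Stanley's conjecture. Summing over the colors of the new leaves gives
\[X_{H^{(k)}}(x_1,x_2,\ldots)=X_H\big(x_1(p_1-x_1)^k,\,x_2(p_1-x_2)^k,\ldots\big),\qquad p_1=\sum_i x_i.\]
Hence $X_\Gamma$ distinguishes leafy trees if and only if it distinguishes all trees. This reduction is due to Orellana and Tomba \cite{OT}. So Theorem \ref{main} answers the question for $F_\Gamma$ on a class of trees which carries the whole difficulty of the question for $X_\Gamma$. We have no such reduction for $F_\Gamma$, and we do not settle Gruji\'c's problem for all trees.

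The proof has three steps.

1) The function $F_T$ counts sequences of disjoint sets of leaves according to the numbers of internal vertices that they successively span.

2) Suitable alternating sums of these counts describe a subtree together with the components that remain when it is deleted with its neighbors.

3) This singles out the subtrees which contain the centroid, or which meet a certain edge at the centroid. Their enumerator is essentially a product of irreducible polynomials that encode the branches.

\noindent The second step is the main one. The counts in the first step do not say at which of two subtrees a given leaf lies. We take a few extra leaves in two different ways, which agree exactly on the unwanted configurations, and subtract. The first step is related to the problem of Evans and Lanoue \cite{EL} on subtrees spanned by nested sets of leaves, recently studied by Lin \cite{L}. There each new leaf is joined to the earlier ones, while here the spanned subtrees may be far apart. The factorization in the third step goes back to Gordon and McMahon \cite{GM}.

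In section 2 we recall the Hopf algebra behind $F_\Gamma$ and two families of functionals on it. Section 3 derives the counts of leaf sequences and shows that $F_\Gamma$ recognizes leafy trees. Section 4 treats separated subtrees, and section 5 the polynomials of rooted trees. Theorem \ref{main} is proved in section 6. We end with two open problems.

\section{The Hopf algebra of graphs}

For $I\subset V$ let $\Gamma\mid_I$ be the induced subgraph. Let $\Gamma/I$ be the graph on $V\setminus I$ in which two vertices are adjacent if $\Gamma$ contains a path between them with all inner vertices in $I$. The rational span $\mathcal{G}$ of isomorphism classes of graphs is a graded connected Hopf algebra. Its product is the disjoint union and its coproduct is $\Delta(\Gamma)=\sum_{I\subset V}\Gamma\mid_I\otimes\,\Gamma/I$, see \cite[Section 7]{G} and \cite{AA}. The convolution of linear functionals on $\mathcal{G}$ is therefore
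\begin{equation}\label{conv}
(f_1\ast\cdots\ast f_k)(\Gamma)=\sum_{\emptyset=V_0\subset V_1\subset\cdots\subset V_k=V}\ \prod_{j=1}^{k}f_j\big((\Gamma\mid_{V_j})/V_{j-1}\big),
\end{equation}
where the inclusions need not be strict.

Let $\zeta$ be the character equal to $1$ on edgeless graphs and to $0$ on all others, and let $\zeta_r$ be its homogeneous component of degree $r$. By \cite[Section 7]{G}, the function $F_\Gamma$ is the image of $\Gamma$ under the universal morphism of \cite{ABS}, that is
\[F_\Gamma=\sum_{\alpha}\zeta_\alpha(\Gamma)M_\alpha,\qquad \zeta_{(a_1,\ldots,a_k)}=\zeta_{a_1}\ast\cdots\ast\zeta_{a_k},\]
where $M_\alpha$ are the monomial quasisymmetric functions. Thus $F_\Gamma$ determines the value at $\Gamma$ of every power series in $\zeta_1,\zeta_2,\ldots$ under convolution.

We use two such series, $E_y=\exp(y\zeta_1)$ and $\varphi=\log\zeta$. The component of $\varphi$ of degree $r$ is denoted by $\varphi_r$.

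\begin{proposition}\label{functionals}
We have $E_y(\Gamma)=y^{|V|}$. The functional $\varphi$ vanishes on disconnected graphs, and $\varphi(K_r)=(-1)^{r-1}(r-1)!$ for the complete graph $K_r$.
\end{proposition}

\begin{proof}
By (\ref{conv}) the $k$-th convolution power of $\zeta_1$ equals $k!$ on graphs with $k$ vertices and zero on others. This gives the first claim. The logarithm of a character vanishes on any product of two elements of positive degree. Restrictions and contractions of complete graphs are complete, so only the term $(-1)^{r-1}\zeta_1^{\ast r}/r$ of $\log\zeta$ contributes to $\varphi(K_r)$.
\end{proof}

\section{Sequences of leaves}

Let $T$ be a tree with at least three vertices and let $\ell$ be its number of leaves. The internal vertices form a tree $H$, the {\it core} of $T$, with $n$ vertices. The {\it weight} $a(v)$ of a vertex $v\in H$ is the number of leaves of $T$ adjacent to it. The weighted core determines $T$.

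We identify subtrees of $H$ with their nonempty vertex sets. For $C\subset H$ put $a(C)=\sum_{v\in C}a(v)$. A leaf {\it lies at} $C$ if its neighbor belongs to $C$. The {\it span} $\spn{S}$ of a nonempty set $S$ of leaves is the smallest subtree of $H$ at which all of them lie.

\begin{definition}
A {\it leaf sequence} is a sequence $\mathbf{S}=(S_1,\ldots,S_p)$ of disjoint sets of leaves, each with at least two elements. Put $U_0=\emptyset$ and $U_j=\spn{S_1}\cup\cdots\cup\spn{S_j}$. The {\it type} of $\mathbf{S}$ is the sequence of pairs
\[(r_j,k_j)=(|S_j|,\,|U_j\setminus U_{j-1}|),\qquad 1\leq j\leq p.\]
The sequence is {\it covering} if $U_p=H$. The connected components of $U_p$ are its {\it clusters}, and the leaves outside $S_1\cup\cdots\cup S_p$ are {\it free}.
\end{definition}

\begin{theorem}\label{covering}
For any tree $T$ with at least three vertices, $F_T$ determines $\ell$ and the number of covering leaf sequences of each type.
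\end{theorem}

\begin{proof}
Fix $r_1,\ldots,r_p\geq2$ with sum $r\leq\ell$. Take variables $y_1,\ldots,y_p,z$, put $y_0=0$ and $y_{p+1}=z$, and consider
\[\Lambda=E_{y_1-y_0}\ast\varphi_{r_1}\ast E_{y_2-y_1}\ast\cdots\ast\varphi_{r_p}\ast E_{y_{p+1}-y_p}.\]
By (\ref{conv}) we have
\[\Lambda(T)=\sum\ \prod_{j=0}^{p}(y_{j+1}-y_j)^{|I_j|}\prod_{j=1}^{p}\varphi(\Gamma_j).\]
The sum is over the decompositions $I_0\sqcup S_1\sqcup I_1\sqcup\cdots\sqcup S_p\sqcup I_p$ of the vertex set of $T$ with $|S_j|=r_j$. The graph $\Gamma_j$ has vertex set $S_j$. Two of its vertices are adjacent if all inner vertices of the path between them lie in parts preceding $S_j$.

Fix $S_1,\ldots,S_p$. A leaf outside these sets is not an inner vertex of any path, so its position among $I_0,\ldots,I_p$ does not affect the graphs $\Gamma_j$. Summing over its position gives the factor $z$. There are at least $\ell-r$ such leaves, with equality exactly when all the sets $S_j$ consist of leaves. Hence $z^{\ell-r}$ divides $\Lambda(T)$, and only leaf sequences contribute to the coefficient of $z^{\ell-r}$.

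For a leaf sequence, $\Gamma_j$ is a disjoint union of complete graphs. It is connected if and only if $\spn{S_j}\subset I_0\cup\cdots\cup I_{j-1}$. By Proposition \ref{functionals} a vertex of $U_j\setminus U_{j-1}$ must therefore be placed in one of $I_0,\ldots,I_{j-1}$, and it contributes the factor $y_j$. A vertex of $H\setminus U_p$ is unrestricted and contributes a further factor $z$. The coefficient of $z^{\ell-r}$ in $\Lambda(T)$ is thus
\[\prod_{j=1}^{p}\varphi(K_{r_j})\cdot\sum_{\mathbf{S}}y_1^{k_1}\cdots y_p^{k_p},\]
summed over covering leaf sequences with $|S_j|=r_j$.

For $p=1$ this shows that $\ell$ is the least $r\geq2$ for which $\Lambda(T)$ is nonzero at $z=0$. Once $\ell$ is known, the displayed coefficient gives the required numbers.
\end{proof}

\begin{corollary}\label{recognition}
If $T$ is a leafy tree and $F_\Gamma=F_T$, then $\Gamma$ is a leafy tree.
\end{corollary}

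\begin{proof}
Let $N$ be the number of vertices, which is the degree of $F_\Gamma$. The coefficient $\zeta_{(k,1^{N-k})}(\Gamma)$ equals $(N-k)!\,i_k$, where $i_k$ is the number of independent sets of size $k$. In particular it gives the number of edges. The coefficient $\zeta_{(1^{N-2},2)}(\Gamma)$ vanishes if and only if $\Gamma$ is connected. So $\Gamma$ is a tree, and it has $\ell$ leaves by Theorem \ref{covering}.

In a leafy tree an independent set containing an internal vertex has at most $\ell-5$ elements. Hence $i_k=\binom{\ell}{k}$ for all $k\geq\ell-4$. If $\Gamma$ had an internal vertex $v$ with $a(v)\leq5$, then $v$ and the leaves not adjacent to it would form an additional independent set of size at least $\ell-4$.
\end{proof}

From now on $T$ is leafy. A quantity is {\it determined} if it is the same for all leafy trees with the same function $F_T$. So far $\ell$ and $n$ are determined.

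\begin{corollary}\label{all}
The number of all leaf sequences of a given type is determined.
\end{corollary}

\begin{proof}
All leaves at a vertex outside $U_p$ are free. So a sequence with at most one free leaf is covering. Any other sequence becomes covering when the set of all its free leaves is appended. This is a bijection onto the covering sequences of the type extended by the pair $(\ell-\sum r_j,\,n-\sum k_j)$.
\end{proof}

\section{Separated subtrees}

We write $[P]$ for the indicator of a statement $P$, and $(f)_k=f(f-1)\cdots(f-k+1)$. We repeatedly use binomial inversion in the form
\begin{equation}\label{inversion}
\sum_{e\geq j}(-1)^{e-j}\binom{e}{j}\binom{f}{e}=[f=j].
\end{equation}

For a subtree $C\subset H$ let $\partial C$ be the number of vertices of $H\setminus C$ adjacent to $C$. Define
\[d_j(\mathbf{S})=\sum_{C}t^{\partial C},\]
where $C$ runs over the clusters of $\mathbf{S}$ at which exactly $j$ free leaves lie.

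\begin{proposition}\label{detector}
For $2\leq j\leq5$, the sum of $d_j(\mathbf{S})$ over all leaf sequences of a given type is determined.
\end{proposition}

\begin{proof}
Fix $\mathbf{S}$ and let $U$ be the union of its clusters. Let $Z$ run over the sets of $e\geq2$ free leaves. Then
\[\sum_{Z}(1-t)^{|\spn{Z}\setminus U|}=\sum_{W\subset H\setminus U}t^{|W|}(1-t)^{|H\setminus U|-|W|}\sum_{B}\binom{f(B)}{e}.\]
Here $B$ runs over the components of $H\setminus W$, and $f(B)$ is the number of free leaves at $B$. Indeed, put each vertex of $H\setminus U$ into $W$ independently with probability $t$. Both sides are then the expected number of sets $Z$ whose span misses $W$.

By Corollary \ref{all}, the sum of the left side over all $\mathbf{S}$ of a given type is determined. By (\ref{inversion}) the same holds for the expected number of components $B$ with $f(B)=j$. Each vertex outside $U$ carries at least six free leaves. So such a component lies in $U$, and it is a cluster. A cluster $C$ is a component of $H\setminus W$ exactly when all its neighbors are in $W$, which has probability $t^{\partial C}$.
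\end{proof}

We need the following observation. Let $C$ be a subtree of $H$ and $0\leq\rho\leq4$. Omitting $\rho$ of the leaves at $C$ leaves at least two of them at each vertex. Hence
\begin{equation}\label{omit}
\#\{S\mid\ |S|\geq2,\ \spn{S}=C,\ a(C)-|S|=\rho\}=\binom{a(C)}{\rho}.
\end{equation}

\begin{definition}
Two subtrees of $H$ are {\it separated} if they are disjoint and no edge joins them. For a subtree $C$, let $\nu_k(C)$ be the number of components of weight $k$ in the forest obtained from $H$ by deleting $C$ and all its neighbors. Put
\[\Phi=\sum_{C}u^{a(C)}t^{\partial C},\qquad \Phi_k=\sum_{C}\nu_k(C)\,u^{a(C)}t^{\partial C},\]
where $C$ runs over all subtrees of $H$.
\end{definition}

\begin{theorem}\label{separated}
The polynomials $\Phi$ and $\Phi_k$, $k\geq1$, are determined.
\end{theorem}

\begin{proof}
By (\ref{omit}), the sum of $d_2$ over the one-term sequences $(S)$ with $|S|=s$ is $\binom{s+2}{2}$ times the coefficient of $u^{s+2}$ in $\Phi$. All subtrees have weight at least six, so $\Phi$ is determined.

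Fix $r,s,i\geq2$ and $j\in\{2,3\}$. Let $(R,I,S)$ run over the leaf sequences with
\[|R|=r,\qquad |I|=i,\qquad |S|=s,\qquad \spn{I}\subset\spn{R}.\]
For each of them let $J$ run over the pairs of free leaves which lie at one cluster. The conditions on $I$ and $J$ say that $k_2=0$ and $k_4=0$, so they are conditions on the type. By Proposition \ref{detector} the polynomial
\[D_{i,j}=i!\,j!\sum_{(R,I,S)}\Big(2\sum_{J}d_j(R,I,S,J)-(j+1)(j+2)\,d_{j+2}(R,I,S)\Big)\]
is determined.

Suppose that $J$ lies at the same cluster that is counted by $d_j$. That cluster had $j+2$ free leaves before $J$ was chosen, and there are $\binom{j+2}{2}$ choices of $J$. These terms cancel the term with $d_{j+2}$ exactly. In the remaining terms there are two clusters, so $\spn{R}$ and $\spn{S}$ are separated. One of them carries $J$ and the other is counted by $d_j$. Put
\[\sigma=a(\spn{R})-r,\qquad \rho=a(\spn{S})-s.\]
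There are $\binom{\sigma}{i}$ choices of $I$, and we obtain
\[D_{i,j}=\sum_{(R,S)}\Big(j!\,[\rho=j]\,(\sigma)_{i+2}\,t^{\partial\spn{S}}+(i+j)!\,[\sigma=i+j]\,(\rho)_2\,t^{\partial\spn{R}}\Big),\]
summed over the pairs of sizes $r,s$ with separated spans. The second summand depends on $i$ and $j$ only through $i+j$. Therefore
\begin{equation}\label{difference}
D_{i+1,2}-D_{i,3}=\sum_{(R,S)}\Big(2\,[\rho=2]\,(\sigma)_{i+3}-6\,[\rho=3]\,(\sigma)_{i+2}\Big)\,t^{\partial\spn{S}}.
\end{equation}

Keep $r$ fixed and define
\[N(w,e)=\sum_{C:\ a(C)=w}t^{\partial C}\sum_{R}(\sigma)_e,\]
where $R$ runs over the $r$-sets of leaves whose span is separated from $C$. By (\ref{omit}), the right side of (\ref{difference}) equals
\[(s+2)_2\,N(s+2,i+3)-(s+3)_3\,N(s+3,i+2).\]
There is no subtree of weight $4$, so $N(4,e)=0$ for all $e$. Induction on $s\geq2$, for all $i\geq2$ simultaneously, shows that $N(w,e)$ is determined for every $w$ and every $e\geq4$.

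Let $m(C;r,e)$ be the number of $r$-sets $R$ with $\sigma=e$ whose span is separated from $C$. By (\ref{inversion}) the polynomial
\begin{equation}\label{msum}
\sum_{C}m(C;r,e)\,u^{a(C)}t^{\partial C}
\end{equation}
is determined for all $r\geq2$ and $e\geq4$. For $e\leq4$, equation (\ref{omit}) shows that $m(C;r,e)$ is $\binom{r+e}{e}$ times the number of subtrees of weight $r+e$ separated from $C$. So for $e\leq3$ it is zero if $r+e<6$, and otherwise
\[m(C;r,e)=\binom{r+e}{e}\binom{r+e}{4}^{-1}m(C;r+e-4,4).\]
Thus (\ref{msum}) is determined for all $r\geq2$ and $e\geq0$.

Finally, the span of $R$ is separated from $C$ if and only if $R$ lies at one component of the forest obtained by deleting $C$ and its neighbors. Hence
\[\sum_{e\geq0}m(C;r,e)=\sum_{k}\nu_k(C)\binom{k}{r}.\]
One more application of (\ref{inversion}) gives $\Phi_k$ for $k\geq2$, and $\Phi_1=0$.
\end{proof}

\section{Rooted trees}

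Let $A$ be a rooted tree with positive integer vertex weights and root $o$. Let $A_1,\ldots,A_d$ be the components of $A\setminus\{o\}$, rooted at the neighbors of $o$. Define polynomials in $u$ and $t$ recursively by
\[P_A=t+u^{a(o)}\prod_{i=1}^{d}P_{A_i},\qquad Q_A=t+(1-t)\,u^{a(o)}\prod_{i=1}^{d}Q_{A_i}.\]
Induction gives the following interpretations. First,
\begin{equation}\label{P}
P_A-t=\sum_{o\in C\subset A}u^{a(C)}t^{\partial C},
\end{equation}
where $C$ is a subtree and its neighbors are counted in $A$. Second, attach $a(v)$ leaves to each vertex $v\in A$. For a set $S$ of these leaves let $h(S)$ be the number of vertices of $A$ on the paths from $o$ to $S$, with $h(\emptyset)=0$. Then
\begin{equation}\label{Q}
Q_A=\sum_{S}(u-1)^{|S|}(1-t)^{h(S)}.
\end{equation}

The next statement is a weighted version of results of Gordon and McMahon \cite{GM} and of Burghart \cite{B}. We include the short proof.

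\begin{proposition}\label{rooted}
Let $a\geq0$ and let $A_1,\ldots,A_d$, $d\geq0$, be rooted weighted trees. Each of the products $u^a\prod_iP_{A_i}$ and $u^a\prod_iQ_{A_i}$ determines $a$ and the multiset of isomorphism classes of $A_1,\ldots,A_d$.
\end{proposition}

\begin{proof}
Regard $P_A$ and $Q_A$ as polynomials in $u$ over $\mathbb{Q}[t]$. Both have degree $a(A)$ and constant term $t$, and both are congruent to $u^{a(A)}$ modulo $t$. Their leading coefficients are $1$ and $(1-t)^{|A|}$, which are coprime to $t$. By Eisenstein's criterion and Gauss's lemma they are irreducible in $\mathbb{Q}[t,u]$.

Unique factorization now recovers $a$ and the individual factors, which are normalized by their constant terms. The polynomials $P_A-t$ and $(Q_A-t)/(1-t)$ are products of the same form with fewer vertices in total. The claim follows by induction.
\end{proof}

\section{Reconstruction}

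If $n=1$, then $T$ is the star with $\ell$ leaves. Assume that $n\geq2$. The {\it branches} at a vertex $v\in H$ are the components of $H\setminus\{v\}$, rooted at the neighbors of $v$. Choose a {\it centroid} $c\in H$, that is a vertex at which all branches have weight at most $\ell/2$. Let $b$ be the largest weight of a branch at $c$. Call a branch at $c$ {\it heavy} if it has weight $b$ and {\it light} otherwise, and let $m$ be the number of heavy branches.

\begin{proposition}\label{bm}
The numbers $b$ and $m$ are determined.
\end{proposition}

\begin{proof}
A vertex $v$ is outside $\spn{S}$ exactly when $S$ lies at one branch at $v$. So for $r\geq2$
\[\sum_{|S|=r}\big(n-|\spn{S}|\big)=\sum_{v\in H}\ \sum_{B\ \text{branch at}\ v}\binom{a(B)}{r}.\]
By Corollary \ref{all} and (\ref{inversion}), the multiset of weights of all branches at all vertices is determined.

At a vertex $v\neq c$, the branch containing $c$ has weight at least $\ell-b$, and the other branches have weight less than $b$. Hence $b$ is the largest element of the multiset which does not exceed $\ell/2$. If $b<\ell/2$, then $m$ is its multiplicity. If $b=\ell/2$, then $m=1$, since $a(c)>0$.
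\end{proof}

\begin{proposition}\label{light}
If $m\geq2$, then the multiset of light branches, as rooted weighted trees, is determined.
\end{proposition}

\begin{proof}
Let $\mathbf{R}=(R_1,\ldots,R_m)$ run over the sequences of disjoint sets of $b$ leaves. For a set partition $\pi$ of $[m]$ put
\[U_\pi=\bigcup_{\beta\in\pi}\Big\langle\bigcup_{p\in\beta}R_p\Big\rangle.\]
Fix $i,s\geq2$. For $U\subset H$ define
\[g(\mathbf{R},U)=\sum_{I,S}(1-t)^{|\spn{S}\setminus U|},\]
where $I$ and $S$ are disjoint sets of leaves outside $R_1\cup\cdots\cup R_m$ with $|I|=i$, $|S|=s$ and $\spn{I}\subset U$.

Unite the sets $R_p$ within each block of $\pi$ and append $I$ and $S$. This gives a leaf sequence, and all the sequences obtained arise from equally many $\mathbf{R}$. So $\sum_{\mathbf{R}}g(\mathbf{R},U_\pi)$ is determined by Corollary \ref{all}. Hence so is
\[G=\sum_{\mathbf{R}}\sum_{\pi}\mu(\hat0,\pi)\,g(\mathbf{R},U_\pi),\]
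where $\mu$ is the M\"obius function of the partition lattice.

Suppose that $\spn{R_p}$ and $\spn{R_q}$ are not separated for some $p\neq q$. Then merging the blocks of $p$ and $q$ does not change $U_\pi$. Weisner's theorem \cite[Corollary 3.9.3]{EC1}, in its dual form, says that $\sum_{\pi:\,\pi\vee\tau=\omega}\mu(\hat0,\pi)=0$ for all $\omega$ and all $\tau\neq\hat0$. Taking for $\tau$ the partition whose only nontrivial block is $\{p,q\}$, we see that $\mathbf{R}$ contributes nothing to $G$.

Suppose now that the spans are pairwise separated. A subtree of weight at least $b$ which avoids $c$ is a heavy branch, and so it is adjacent to $c$. Since $m\geq2$, it follows that none of the spans contains $c$. Thus $R_1,\ldots,R_m$ are the sets of all leaves at the heavy branches, in one of $m!$ orders. In this case $U_{\hat0}$ is the union of the heavy branches, and $U_\pi=U_{\hat0}\cup\{c\}$ for $\pi\neq\hat0$. No leaves remain at $U_{\hat0}$, so $g(\mathbf{R},U_{\hat0})=0$. For the other partitions $I$ must consist of leaves at $c$. Therefore
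\[G=-m!\binom{a(c)}{i}\sum_{S}(1-t)^{|\spn{S}\setminus\{c\}|},\]
where $S$ runs over the $s$-subsets of the set formed by the leaves at the light branches and $a(c)-i$ fixed leaves at $c$.

The same argument without $S$ determines $\binom{a(c)}{2}$, and hence $a(c)$. So the last sum over $S$ is determined for $i=2$ and for $i=3$. The difference of these two sums runs over the sets $S$ containing one prescribed leaf at $c$. By (\ref{Q}) it is the coefficient of $(u-1)^{s-1}$ in the expansion of
\[u^{a(c)-3}\prod_{A\ \mathrm{light}}Q_A\]
in powers of $u-1$. This holds for all $s\geq2$, and the constant term of the expansion is $1$. The product is therefore determined, and Proposition \ref{rooted} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{recognition} it suffices to show that the weighted core is determined. By Proposition \ref{bm} we may consider the cases $m=1$ and $m\geq2$ separately.

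Let $m=1$. Let $A$ be the heavy branch, with root $c'$, and let $A'=H\setminus A$ be rooted at $c$. Delete a subtree $C$ and its neighbors from $H$.

\begin{itemize}
\item[(i)] If $C$ contains $c$ or $c'$, then both vertices are deleted. Every remaining component is a proper part of $A$ or lies in a light branch, so its weight is less than $b$.
\item[(ii)] If $C\subset A\setminus\{c'\}$, then one component contains $A'$ and has weight at least $\ell-b\geq b$. The others are proper parts of $A$.
\item[(iii)] If $C$ lies in a light branch, then one component contains $A$. The others lie in light branches.
\end{itemize}

\noindent Hence $\sum_{k\geq b}\nu_k(C)$ equals $0$ if $C$ meets $\{c,c'\}$ and $1$ otherwise. By (\ref{P}),
\[\Phi-\sum_{k\geq b}\Phi_k=(P_A-t)(P_{A'}-t)+t(P_A-t)+t(P_{A'}-t)=P_AP_{A'}-t^2.\]
By Theorem \ref{separated} and Proposition \ref{rooted} the pair $\{A,A'\}$ is determined. Joining the two roots gives $H$.

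Let $m\geq2$, so that $b<\ell/2$. Again delete a subtree $C$ and its neighbors.

\begin{itemize}
\item[(i)] If $c\in C$, then all components have weight less than $b$.
\item[(ii)] If $c$ is a neighbor of $C$, then $C$ contains the root of a branch $A$ at $c$. The other branches at $c$ are components, and all further components are proper parts of $A$. So no component has weight greater than $b$, and $\nu_b(C)$ is $m-1$ or $m$ according as $A$ is heavy or light.
\item[(iii)] If $c$ is not deleted, then its component has weight at least $\ell-b>b$. All other components have weight less than $b$.
\end{itemize}

\noindent Let $\Sigma_{\rm h}$ and $\Sigma_{\rm l}$ be the sums of $t(P_A-t)$ over the heavy and the light branches $A$, respectively. By (\ref{P}),
\[\Phi-\sum_{k>b}\Phi_k=u^{a(c)}\prod_{A}P_A+\Sigma_{\rm h}+\Sigma_{\rm l},\qquad \Phi_b=(m-1)\Sigma_{\rm h}+m\Sigma_{\rm l},\]
where the product is over all branches at $c$. The polynomial $\Sigma_{\rm l}$ is determined by Proposition \ref{light}. Hence so is
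\begin{equation}\label{product}
u^{a(c)}\prod_{A}P_A=\Phi-\sum_{k>b}\Phi_k-\frac{\Phi_b-\Sigma_{\rm l}}{m-1}.
\end{equation}
By Proposition \ref{rooted} this gives the weight of $c$ and all branches at $c$, and so it gives $H$.
\end{proof}

Corollary \ref{complete} follows, since $H^{(k)}$ is leafy for $k\geq6$ and its core is $H$.

\begin{example}
Let $H$ be the path on three vertices, each of weight $6$. Then $b=6$, $m=2$ and there are no light branches. We have
\[\Phi=u^6(2t+t^2)+2u^{12}t+u^{18},\qquad \Phi_6=2u^6t,\]
and $\Phi_k=0$ for $k\neq6$. The right side of (\ref{product}) is $u^6(t+u^6)^2$. Its factors display the centroid and its two branches.
\end{example}

\begin{remark}
The polynomial $\Phi$ is a weighted form of the subtree polynomial, which Martin, Morin and Wagner \cite{MMW} obtained from $X_\Gamma$. It is a sum over all subtrees, and we cannot use unique factorization on it directly. The role of the polynomials $\Phi_k$ is to remove the subtrees which stay inside one branch.
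\end{remark}

\section{Conclusion}

Theorem \ref{covering} holds for all trees, and Corollary \ref{all} needs only two leaves at each internal vertex. The bound six comes from the use of $d_5$ in Proposition \ref{detector} and from equation (\ref{omit}). Two natural steps toward the general problem remain.

\begin{problem}
Does $F_\Gamma$ distinguish the trees in which every internal vertex is adjacent to at least one leaf? Does it distinguish the trees without vertices of degree two?
\end{problem}

\begin{problem}
Is there an integer $\ell_0$ such that every tree with at least $\ell_0$ leaves is determined by the numbers of its covering leaf sequences of each type? By Theorem \ref{covering} this would reduce Gruji\'c's problem to trees with a bounded number of leaves.
\end{problem}

\end{document}
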